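\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{condition}{Condition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{Minimax Rates for Point Processes with Many Predictable Covariates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
One trajectory of a counting process is observed up to time $T$. The log-intensity is modelled as an additive function of $K$ predictable covariates, with coefficients whose absolute sum is at most $B$. Sancetta (2017) bounds the squared error of the constrained likelihood estimator by a multiple of $B(\sqrt{\ln K}+J)/\sqrt T$, where $J$ is an entropy integral. We replace this bound by the minimax rate, which is an explicit functional of the bracketing numbers of the additive components. Upper and lower bounds agree up to constants for all $K\ge2$, $T\ge1$ and $B\ge T^{-1/2}$, and for all prescribed bracketing numbers, including those with $J=\infty$. The rate is attained without knowledge of $B$, without stationarity, and without conditions on the design. It cannot be improved by assuming that the covariates are stationary and ergodic. For a linear model with $B=1$ and $K\le\sqrt T$, it equals $(K/T)\ln(e\sqrt T/K)$.
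\end{abstract}

\section{Introduction}

Consider forecasting the arrival of trades from variables that summarize an order book. There are many such variables and they are strongly correlated. They also react to the trades themselves, so the noise at one time enters the regressors at later times. We ask how accurately an intensity can be estimated when this dependence is left unrestricted.

Let $N$ be a counting process with compensator
\begin{equation}\label{eq:model}
\Lambda(t)=\int_0^t\exp\{g_0(X(s))\}\,ds,
\end{equation}
where $X$ is a predictable vector of $K$ covariates. The unknown $g_0$ is approximated by linear combinations of functions from a dictionary $\Theta=\bigcup_k\Theta_k$, where $\Theta_k$ involves only covariate $k$. The absolute sum of the coefficients is at most $B$. Theorem 1 of Sancetta (2017) states that, for stationary ergodic covariates and bounded $g_0$, the squared error of the likelihood estimator is
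\begin{equation}\label{eq:old}
O_p\Big(B\,T^{-1/2}\big\{\sqrt{\ln K}+\max_kJ_k\big\}\Big)
\end{equation}
plus a squared uniform approximation error. Here $J_k$ is the entropy integral of $\Theta_k$. The accompanying lower bound concerns $B=1$ and $K>\sqrt T$, and does not involve the entropy.

The contributions of this paper are: 1.\ a finite sample inequality for the same estimator, with a remainder that is never of larger order than (\ref{eq:old}) and can be smaller by a power of $T$; 2.\ an estimator that needs neither the value of $B$ nor finite entropy integrals; 3.\ a lower bound that matches the risk of this estimator for every $K$, $B$, $T$ and every choice of bracketing numbers; 4.\ a forecast that uses only past data and attains the same rate. We also show that (\ref{eq:old}) needs a correction when $B\to\infty$.

\subsection{Relation to the Literature}

The closest work is Sancetta (2017). Likelihood bounds for counting processes under bracketing conditions go back to van de Geer (1995). Fast rates with many covariates have been obtained under sparsity and conditions on a Gram matrix (Hansen et al., 2015; Lemler, 2016; Mucciante and Sancetta, 2023). Recent nonparametric oracle inequalities assume mixing covariates (Gyotoku et al., 2025) or independent replications (Yara and Terada, 2026). None of these assumptions is made here.

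In regression with an exogenous design, Tsybakov (2003) found the rate for the convex hull of a finite dictionary. His rate function is the integrand in our formula. Yuan and Zhou (2016) and Tan and Zhang (2017) treat smooth additive regression. Gerchinovitz and Yu (2014) bound the regret of online linear regression on $l_1$ balls. Their upper bound has the form of our rate in the linear case, and their lower bound differs from it by logarithmic factors. The exponents in Section \ref{sec:examples} correspond to known entropy estimates for convex hulls in Hilbert space (Ball and Pajor, 1990; Carl et al., 1999; Gao, 2001; see also Carl et al., 2014). Those estimates do not apply directly, because the relevant norm here depends on the noise.

That feedback can cost a logarithm is known in Gaussian linear regression (Lai and Wei, 1982; Lattimore, 2023; Khamaru et al., 2021, for a minimax statement). Chen et al.\ (2026) show that, from dimension two, self-normalized martingales admit no nontrivial scale free bound. Our lower bound develops the idea, present in the Gaussian examples, of feeding a running estimate back as a covariate. It also uses the counting argument of Beck (1981) and Spencer (1985) from discrepancy theory. The upper bound combines chaining with Maurey's random approximation (Pisier, 1981), which Barron et al.\ (2008) used to turn code lengths into risk bounds for likelihood estimators.

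\subsection{Likelihood Estimation}

Inside integrals over time we write $g$ for $g(X(t))$. The log-likelihood is
\[
L_T(g)=\int_0^Tg\,dN-\int_0^Te^g\,dt .
\]
The Hellinger, Kullback--Leibler and chi-square discrepancies from $g_0$ are
\begin{gather*}
H_T^2(g)=\int_0^T(e^{g/2}-e^{g_0/2})^2dt,\qquad
D_T(g)=\int_0^T\{e^{g-g_0}-1-(g-g_0)\}\,d\Lambda,\\
\chi_T^2(g)=\int_0^T(e^g-e^{g_0})^2e^{-g}dt .
\end{gather*}

\subsection{Outline of the Paper}

Section \ref{sec:model} defines the model and the rate. Section \ref{sec:results} states the upper and lower bounds and evaluates them in examples. Section \ref{sec:end} discusses their scope. All proofs are in the supplementary material at the end.

\section{The Model}\label{sec:model}

\subsection{Representation for Additive Functions}

Let $\Theta_k$ be a nonempty set of functions of the coordinate $x_k$, and define
\[
\cL(B)=\Big\{\sum_{\theta\in\Theta}b_\theta\theta:\ \sum_{\theta\in\Theta}|b_\theta|\le B\Big\}.
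\]
The uniform norm is $|\cdot|_\infty$. A bracket of width $\epsilon$ is a set $\{\theta:\theta_L\le\theta\le\theta_U\}$ with $|\theta_U-\theta_L|_\infty\le\epsilon$. The size of $\Theta_k$ is described by a nonincreasing function $\nu_k:(0,1]\to[1,\infty)$, which bounds the number of brackets of each width needed to cover it. Put $J_k=\int_0^1\sqrt{\ln\nu_k(\epsilon)}\,d\epsilon$.

\subsection{The Goal}

We seek the best possible order of the loss used by Sancetta (2017),
\[
|g-g_0|_{\lambda,T}^2=\frac1T\int_0^T(g-g_0)^2\,d\Lambda .
\]
To state it, define
\[
\psi(m,b)=\begin{cases}m,&m\le b,\\ b\sqrt{1+\ln(m/b)},&m>b,\end{cases}
\]
with $\psi(m,0)=0$. For $a>0$ and $0\le\eta\le1$, let
\begin{align}
\Psi_\eta(a)&=\sup_{a_k\ge0,\ a_1+\dots+a_K=a}\ \sum_{k=1}^K\int_\eta^1\psi(\nu_k(\epsilon),a_k\epsilon)\,\frac{d\epsilon}{\epsilon},\notag\\
R(a)&=\inf_{0<\eta\le1}\{a^2\eta^2+\Psi_\eta(a)\}.\label{eq:R}
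\end{align}
The minimax rate will be $\min\{1,R(B\sqrt T)/T\}$. The supremum divides the $l_1$ budget among the covariates in the least favourable way. The parameter $\eta$ is the resolution below which the dictionary is ignored. If all the $\nu_k$ equal $\nu$, the formula reduces to
\begin{equation}\label{eq:common}
R(a)=\int_0^1\min\{\psi(K\nu(\epsilon),a\epsilon),\,2a^2\epsilon^2\}\,\frac{d\epsilon}{\epsilon}.
\end{equation}

Throughout, $C$ denotes an absolute constant and $C_G$ a constant that depends only on $G$. Both may change from line to line.

\section{Consistency of the Estimator}\label{sec:results}

\subsection{Conditions}

\begin{condition}[Stochastic Restrictions]\label{c1}
The process $X$ takes values in $\mathcal X\subseteq\mathbb R^K$, with $K\ge2$. With respect to some filtration, $X$ is predictable and $N$ is a nonexplosive counting process with compensator (\ref{eq:model}).
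\end{condition}

\begin{condition}[Parameter Space Restrictions]\label{c2}
The functions in $\Theta$ are measurable and bounded in absolute value by one on $\mathcal X$. For every $k$ and $\epsilon\in(0,1]$, at most $\nu_k(\epsilon)$ brackets of width $\epsilon$ suffice to cover $\Theta_k$.
\end{condition}

\begin{condition}[Estimator Restrictions]\label{c3}
The measurable estimator $g_T$ takes values in a nonrandom set $\cG\subseteq\cL(B)$. It satisfies $L_T(g_T)\ge\sup_{g\in\cG}L_T(g)-\Delta_T$ for a random variable $\Delta_T\ge0$.
\end{condition}

\subsection{Consistency Results}

The first result requires no bound on $g_0$, and its constants do not depend on $B$.

\begin{theorem}\label{th:mle}
Suppose that Conditions \ref{c1}--\ref{c3} hold. Let $n\ge1$ satisfy $\E N(T)\le n$, $B\sqrt n\ge1$ and $\Psi_0(B\sqrt n)\le n$. Then
\[
\E H_T^2(g_T)\le2\inf_{g\in\cG}\E D_T(g)+2\E\Delta_T+C\,\Psi_0(B\sqrt n).
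\]
If also $\Lambda(T)\le n$ almost surely, then for each $g\in\cG$ and $x>0$, with probability at least $1-3e^{-x}$,
\[
H_T^2(g_T)\le2\chi_T^2(g)+2\Delta_T+C\{\Psi_0(B\sqrt n)+x\}.
\]
\end{theorem}

In the next statement, everything except $G$ may depend on $T$.

\begin{corollary}\label{cor:mle}
Suppose that Conditions \ref{c1}--\ref{c3} hold, $|g_0|_\infty\le G$ and $B\sqrt T\ge1$. Put
\[
\delta_T^2=\frac{\Psi_0(B\sqrt T)}{T}+\inf_{g\in\cG}|g-g_0|_\infty^2 .
\]
If $\delta_T=O(1)$ and $\Delta_T=O_p(T\delta_T^2)$, then $|\max\{g_T,-G\}-g_0|_{\lambda,T}=O_p(\delta_T)$. If $B$ is bounded, the same holds for $g_T$ itself.
\end{corollary}

The comparison with (\ref{eq:old}) is given by
\begin{equation}\label{eq:compare}
\Psi_0(a)\le Ca\Big\{\sqrt{\ln(e+K/a)}+\max_kJ_k\Big\}.
\end{equation}
Section \ref{sec:examples} shows that the left side can be much smaller than the right.

Let $\mathcal P(\Theta,B,G)$ be the set of laws that satisfy Condition \ref{c1} with $g_0\in\cL(B)$ and $|g_0(X(t))|\le G$ for all $t$, almost surely. Section \ref{sec:choice} defines a penalized likelihood estimator $\tilde g_T$ that does not use $B$.

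\begin{theorem}\label{th:adapt}
Under Condition \ref{c2}, for all $T\ge1$, all $B\ge T^{-1/2}$ and every law in $\mathcal P(\Theta,B,G)$,
\[
\E|\tilde g_T-g_0|_{\lambda,T}^2\le C_G\min\Big\{1,\frac{R(B\sqrt T)}{T}\Big\}.
\]
\end{theorem}

\subsection{Optimality}

In the lower bound, an estimator is any measurable rule that maps the data on $[0,T]$ to a function of time. It need not be additive, or even a function of $X(t)$.

\begin{theorem}\label{th:lower}
There is an absolute constant $c_0>0$ with the following property. Let $K\ge2$, $T\ge1$, $B\ge T^{-1/2}$ and $\nu_1,\dots,\nu_K$ be arbitrary. There are a dictionary $\Theta$ satisfying Condition \ref{c2} and a finite set $\mathcal P_0\subset\mathcal P(\Theta,B,1)$ of laws with stationary ergodic covariates such that
\[
\inf_{\hat g}\max_{P\in\mathcal P_0}P\Big(|\hat g-g_0|_{\lambda,T}^2\ge c_0\min\Big\{1,\frac{R(B\sqrt T)}{T}\Big\}\Big)\ge\frac1{28}.
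\]
If every $\nu_k$ is identically one, we may take $\Theta_k=\{x\mapsto x_k\}$ on $\mathcal X=[-1,1]^K$.
\end{theorem}

Theorems \ref{th:adapt} and \ref{th:lower} together give, for $G\ge1$,
\[
\sup_\Theta\ \inf_{\hat g}\ \sup_{\mathcal P(\Theta,B,G)}\E|\hat g-g_0|_{\lambda,T}^2\ \asymp\ \min\Big\{1,\frac{R(B\sqrt T)}{T}\Big\}.
\]
The first supremum is over dictionaries satisfying Condition \ref{c2}, and the implied constants depend only on $G$. For the linear model the first supremum can be omitted.

The proof constructs many intensities that are far from one, but whose mixture has intensity exactly one. A covariate that reacts to past jumps supplies the normalization. The mixture is then itself a member of the model, with $g_0=0$, and no estimator can be accurate under both descriptions of the data.

\subsection{Remarks on Conditions}

Weighted constraints $\sum_\theta w_\theta|b_\theta|\le\bar B$, with weights bounded away from zero, are covered by the choice of $\cG$. Other uniform bounds on $\Theta$ are handled by rescaling. If $X$ is stationary, brackets in the essential supremum norm suffice, because the process spends no time and has no jumps in a null set of covariate values. Theorem \ref{th:mle} holds with the same proof for a finite stopping time $T$, such as the time of the $n$th jump.

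The truncation in Corollary \ref{cor:mle} cannot be dropped when $B\to\infty$. Sancetta (2017) passes from the Hellinger distance to $|\cdot|_{\lambda,T}$ through $(e^{u/2}-1)^2\ge u^2/4$, which fails for $u<0$. The following example shows that this affects the conclusion. Let $g_0=0$ and let $X_1(t)=t+U$ modulo one, with $U$ uniform. Take $\Theta_1=\{(\delta-x_1)_+:0\le\delta\le1\}$, $\Theta_2=\{0\}$ and $B=T^{1/3}$, and put $g_T=-B(T^{-1/4}-x_1)_+$. Then
\[
L_T(0)-L_T(g_T)\le\int_0^T|g_T|\,dN=O_p(B\sqrt T).
\]
Also $\sup_{\cL(B)}L_T-L_T(0)=O_p(B\sqrt T)$, by Lemma \ref{lem:master} below and (\ref{eq:compare}). Hence $g_T$ maximizes the likelihood within the tolerance allowed in that paper. Its squared error has order $T^{-1/12}$, whereas (\ref{eq:old}) gives $T^{-1/6}$. For bounded $B$ the issue affects only constants.

\subsection{Application to Various Model Specifications}\label{sec:examples}

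Let $a=B\sqrt T\ge1$, suppose that $\ln K\le a^2$, and let every $\nu_k$ equal $\nu$. Constants in this section may depend on $\nu$.

Suppose first that the entropy integral is finite. If $K>a$, then $R(a)\asymp\Psi_0(a)\asymp a\sqrt{\ln(eK/a)}$. If $K\le a$, the rate depends on $\nu$ as follows.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\hline
$\nu(\epsilon)$ & $R(a)\asymp\Psi_0(a)$ & Squared error, $K$ and $B$ fixed\\
\hline
$1$ & $K\ln(ea/K)$ & $T^{-1}\ln T$\\
$\epsilon^{-d}$, $d>0$ & $K(a/K)^{d/(d+1)}$ & $T^{-(d+2)/(2d+2)}$\\
$\exp(\epsilon^{-p})$, $0<p<2$ & $a\{\ln(ea/K)\}^{1/2-1/p}$ & $T^{-1/2}(\ln T)^{1/2-1/p}$\\
\hline
\end{tabular}
\end{center}

In the last column, (\ref{eq:old}) would give $T^{-1/2}$ in every row. The first row is the linear model. Its logarithm has no counterpart in regression with an exogenous design. The second row covers smoothly parametrized dictionaries, such as smooth transition functions with bounded parameters. In all three rows the likelihood estimator of Corollary \ref{cor:mle} attains the minimax rate. As $a\to\infty$, the bound (\ref{eq:old}) is of strictly larger order whenever $K\le a^{1+o(1)}$.

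If $\nu(\epsilon)=\exp(\epsilon^{-p})$ with $p\ge2$, the entropy integral diverges and (\ref{eq:old}) gives no bound. Here
\[
R(a)\asymp a\sqrt{\ln K}+a\ln(ea)\quad(p=2),\qquad
R(a)\asymp a\sqrt{\ln K}+a^{2p/(p+2)}\quad(p>2).
\]

The proof of Theorem \ref{th:mle} can also exploit more structure than bracketing numbers record. Let each $\Theta_k$ lie in the unit H\"older ball of order $\alpha\in(1/2,1]$ on $[0,1]$. Then Corollary \ref{cor:mle} holds with the function $\Psi_0$ of the second row, with $d=2/(2\alpha-1)$. For fixed $B$, $g_0\in\cG$ and $K\le\sqrt T$, the squared error is
\begin{equation}\label{eq:holder}
O_p\big(K^{(2\alpha-1)/(2\alpha+1)}\,T^{-2\alpha/(2\alpha+1)}\big).
\end{equation}
For monotone Lipschitz components this is $K^{1/3}T^{-2/3}$.

\subsection{Choice of $B$}\label{sec:choice}

Let $R_i=R(2^i)$ and $I=\{i\ge0:R_i\le T\}$. This set of integers is finite and contains zero, by (\ref{eq:props}) below. For $i\in I$, choose $\eta_i$ that attains the infimum defining $R_i$ within a factor of two.

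If $\eta_i>1/2$, put $\cG_i=\{0\}$. Otherwise cover each $\Theta_k$ by at most $\nu_k(2\eta_i)$ brackets of width $2\eta_i$, and retain one element of $\Theta_k$ from each. Let $\cG_i$ be the set $\cL(2^i/\sqrt T)$ for this finite dictionary.

Maximize $L_T(g)-A_GR_i$ over $i\in I$ and $g\in\cG_i$, where $A_G$ is a sufficiently large constant depending only on $G$. The estimator $\tilde g_T$ is the maximizer, clipped to $[-G,G]$. For each $i$ the maximization is a finite dimensional concave program.

\subsection{Out of Sample Prediction}

\begin{proposition}\label{prop:forecast}
Under Condition \ref{c2}, there is a forecast $\hat g(t)$ that uses only $X(t)$ and the data before $t$, does not depend on $B$, and satisfies the bound in Theorem \ref{th:adapt}. The same bound holds for $\E D_T(\hat g)/T$.
\end{proposition}

Theorem \ref{th:lower} applies to forecasts too. In the worst case, therefore, estimating the intensity after seeing the whole sample is as hard as forecasting it.

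\section{Concluding Remarks}\label{sec:end}

The functional (\ref{eq:R}) is the best guarantee that can be stated in terms of $K$, $B$, $T$ and the bracketing numbers. It describes a worst case in two respects. A particular dictionary can be easier than its bracketing numbers suggest, as (\ref{eq:holder}) shows. In addition, the covariates in the lower bound have memory of order $T$, which stationarity and ergodicity permit. We have not determined the rate under quantitative mixing conditions.

\part*{Supplementary Material}
\setcounter{section}{0}\renewcommand{\thesection}{A.\arabic{section}}
\setcounter{equation}{0}\renewcommand{\theequation}{A.\arabic{equation}}

\section{Proofs of Results}

\subsection{Preliminary Lemmas and Notation}

Write $\psi(m,b)=b\phi(m/b)$, where $\phi=\psi(\cdot,1)$ is concave and strictly increasing with $\phi(0)=0$. Hence $\psi$ is nondecreasing in both arguments, concave and homogeneous of degree one. In particular it is superadditive. Moreover $\min\{m,b\}\le\psi(m,b)\le m$. It follows that, for $a,s\ge1$,
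\begin{equation}\label{eq:props}
\begin{gathered}
\Psi_0(sa)\le s\Psi_0(a),\qquad R(a)\le R(sa)\le s^2R(a),\\
\tfrac12+\ln a\le R(a)\le\min\{a^2,\Psi_0(a)\}.
\end{gathered}
\end{equation}
For the lower bound on $R$, give the whole budget to one covariate. Then $a^2\eta^2+\Psi_\eta(a)$ is at least $\int_0^a\min\{1,b^2\}\,db/b$. Monotonicity and homogeneity also give
\begin{equation}\label{eq:dyadic}
\psi(\nu_k(\epsilon),b\epsilon)\le3\int_{\epsilon/2}^{\epsilon}\psi(\nu_k(s),bs)\,\frac{ds}{s}.
\end{equation}

If all $\nu_k=\nu$, superadditivity shows that $a_k=a/K$ attains the supremum in $\Psi_\eta$. Then (\ref{eq:common}) follows because $\psi(K\nu(\epsilon),a\epsilon)/\epsilon^2$ is decreasing. To obtain (\ref{eq:compare}), use
\[
\phi\Big(\frac{\nu_k(\epsilon)}{a_k\epsilon}\Big)\le\sqrt{\ln\nu_k(\epsilon)}+\sqrt{\ln(1/\epsilon)}+\sqrt{1+\ln(1+1/a_k)},
\]
and apply Jensen's inequality to the last term with weights $a_k/a$.

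The only martingale inequality needed is the standard one for the exponential supermartingale (Br\'emaud, 1981, Ch.\ VI). For predictable $u$,
\begin{equation}\label{eq:exp}
\E\exp\Big\{\int_0^Tu\,dN-\int_0^T(e^u-1)\,d\Lambda\Big\}\le1 .
\end{equation}

The bracketing numbers enter Theorem \ref{th:mle} only through the next lemma.

\begin{lemma}\label{lem:chain}
For each $k$ there are finite families $\mathcal V_{k1},\mathcal V_{k2},\dots$ of functions bounded by one, with $\sum_{i\le j}|\mathcal V_{ki}|\le\nu_k(2^{-j})$, such that the following holds. For every $J\ge0$, each $\theta\in\Theta_k$ is within uniform distance $2^{-J}$ of a function
\[
\sum_{j\le J}\sum_{v\in\mathcal V_{kj}}\beta_vv\qquad\text{with}\qquad\sum_{v\in\mathcal V_{kj}}|\beta_v|\le2^{1-j}.
\]
\end{lemma}

\begin{proof}
Put $A_0=\{0\}$. Let $A_j\supseteq A_{j-1}$ be a maximal subset of $\Theta_k\cup\{0\}$ whose elements are more than $2^{-j}$ apart. A bracket of width $2^{-j}$ contains at most one of them, so $|A_j\setminus A_0|\le\nu_k(2^{-j})$. Every element of $\Theta_k$ is within $2^{-j}$ of $A_j$. For $\theta\in A_j\setminus A_{j-1}$, choose a parent $\theta'\in A_{j-1}$ within distance $2^{1-j}$, and put $2^{j-1}(\theta-\theta')$ in $\mathcal V_{kj}$. Now approximate a given function by an element of $A_J$, and follow the parents down to zero. Each level is visited at most once.
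\end{proof}

The next lemma replaces $\cL(B)$ by a countable family that does not depend on the data. The symbol $\mathsf E$ denotes expectation over an auxiliary randomization.

\begin{lemma}\label{lem:code}
Let $n\ge1$ and $\Psi=\Psi_0(B\sqrt n)<\infty$. There is a countable family of bounded functions $f$, with lengths $\ell(f)$ satisfying $\sum_fe^{-\ell(f)}=1$, that has the following property. For each $g\in\cL(B)$ there is a random member $f$, taking finitely many values, such that everywhere on $\mathcal X$
\[
\mathsf E\ell(f)\le C\Psi,\qquad|\mathsf Ef-g|\le C\Psi/n,\qquad\mathsf Ee^{f-g}\le e^{C\Psi/n}.
\]
\end{lemma}

\begin{proof}
Put $a=B\sqrt n$ and $F_k(b)=\int_0^1\psi(\nu_k(\epsilon),b\epsilon)\,d\epsilon/\epsilon$. The ratio
\[
F_k(b)/b=\int_0^1\phi\big(\nu_k(\epsilon)/(b\epsilon)\big)\,d\epsilon
\]
decreases strictly and continuously from infinity to zero. Hence there are $\sigma>0$ and $\alpha_k>0$ with $\sum_k\alpha_k=a$ and $F_k(\alpha_k)=\sigma\alpha_k$ for all $k$. In particular $\sigma a\le\Psi$.

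\emph{The family.} Fix $k$ and omit it from the notation. For $j\ge1$ put
\[
b_j=2^{-j}\alpha_k,\quad\nu_j=\nu_k(2^{-j}),\quad\psi_j=\psi(\nu_j,b_j),\quad h_j=1+\ln_+(\nu_j/b_j),\quad d_j=|\mathcal V_{kj}|.
\]
By (\ref{eq:dyadic}), $\sum_j\psi_j\le3\sigma\alpha_k$. The ratio $\nu_j/b_j$ increases to infinity. Let $j_0$ be the number of $j$ with $\nu_j\le b_j$, and let $J\ge j_0$ be the number of $j$ with $h_j\le n$. Thus $h_j=1$ and $\psi_j=\nu_j$ for $j\le j_0$, while $\psi_j=b_j\sqrt{h_j}$ for $j>j_0$. Define
\[
\tau_j=\sqrt{h_j/n},\qquad q_j=\begin{cases}4^{j-j_0},&j\le j_0,\\ h_j,&j>j_0.\end{cases}
\]
The family is indexed by integer vectors $z$, and consists of
\[
f=\sum_k\sum_{j\le J}\sum_{v\in\mathcal V_{kj}}\tau_jz_vv,\qquad
\ell(f)=\sum_k\sum_{j\le J}\sum_{v\in\mathcal V_{kj}}\{q_j|z_v|+\ln\coth(q_j/2)\}.
\]
Since $\sum_{z\in\mathbb Z}e^{-q|z|}=\coth(q/2)$, the weights $e^{-\ell(f)}$ sum to one.

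We have $\ln\coth(q/2)\le\ln(3/q)$ for $q\le1$, and $\ln\coth(q/2)\le4e^{-q}$ for $q\ge1$. Therefore the part of $\ell(f)$ that belongs to covariate $k$ and does not involve $z$ is at most
\[
2\sum_{j\le j_0}d_j(j_0-j+1)+4\sum_{j>j_0}\nu_je^{-h_j}
\le2\sum_{j\le j_0}\nu_j+2\sum_{j>j_0}b_j\le6\sigma\alpha_k .
\]
The first inequality uses $d_1+\dots+d_j\le\nu_j$.

\emph{The randomization.} Write $g=\sum_kg_k$, where the coefficients of $g_k$ have absolute sum $B_k$ and $\sum_kB_k\le B$. Put $s=B_k\sqrt n/\alpha_k$. Lemma \ref{lem:chain} approximates $g_k$ using coefficients with $\sum_{v\in\mathcal V_{kj}}|\beta_v|\le2sb_j/\sqrt n$. Because $h_{J+1}>n$, the uniform error is at most
\[
2^{-J}B_k=2sb_{J+1}/\sqrt n\le2s\psi_{J+1}/n .
\]
Independently for all $v$, round $\beta_v/\tau_j$ to one of the two neighbouring integers, so that the result $z_v$ is unbiased. Then $\mathsf E|z_v|=|\beta_v|/\tau_j$ and $\operatorname{Var}z_v\le\min\{1,|\beta_v|/\tau_j\}$. Note that $\sum_{j\le j_0}q_jb_j\le4b_{j_0+1}\le4\psi_{j_0+1}$. Hence, for covariate $k$,
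\begin{align*}
\sum_{j,v}q_j\mathsf E|z_v|&\le2s\sum_{j\le j_0}q_jb_j+2s\sum_{j>j_0}\psi_j\le10s\sum_j\psi_j,\\
n\sum_{j,v}\tau_j^2\operatorname{Var}z_v&\le\sum_{j\le j_0}d_j+2s\sum_{j>j_0}\psi_j\le(1+2s)\sum_j\psi_j .
\end{align*}
Thus the expected length, $n$ times the variance and $n$ times the uniform error are each at most $C\sigma(\alpha_k+B_k\sqrt n)$. Summing over $k$ gives $2C\sigma a\le2C\Psi$.

Finally, $f(x)-\mathsf Ef(x)$ is a sum of independent centred variables $\zeta$ with $|\zeta|\le\tau_j\le1$. Each satisfies $\mathsf Ee^\zeta\le\exp(\mathsf E\zeta^2)$. This proves the last assertion.
\end{proof}

\begin{lemma}\label{lem:master}
Let $n\ge1$ and $\Psi=\Psi_0(B\sqrt n)\le n$. There is a random variable $\xi\ge0$ with $\Pr(\xi>x)\le2e^{-x}$ such that, almost surely, for all $g\in\cL(B)$,
\[
L_T(g)-L_T(g_0)+\tfrac12H_T^2(g)\le C\Psi\{1+\Lambda(T)/n\}+C\xi .
\]
\end{lemma}

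\begin{proof}
Define
\[
W(g)=L_T(g)-L_T(g_0)+H_T^2(g)=\int_0^T(g-g_0)\,dN-2\int_0^T(e^{(g-g_0)/2}-1)\,d\Lambda .
\]
By (\ref{eq:exp}), $\E e^{W(f)/2}\le1$ for each fixed $f$. Let $\xi$ be the largest of
\[
0,\qquad\ln\sum_fe^{W(f)/2-\ell(f)},\qquad N(T)-(e-1)\Lambda(T).
\]
Its tail bound follows from (\ref{eq:exp}) and Markov's inequality.

Now fix the data. We have $W(f)\le2\ell(f)+2\xi$ for every member of the family. Given $g$, take the random $f$ of Lemma \ref{lem:code}. Put $\rho=C\Psi/n$, with the constant of that lemma, and $\gamma=e^\rho-1$. Then
\[
\mathsf EW(f)\ge W(g)-\rho N(T)-2\gamma\int_0^Te^{(g-g_0)/2}d\Lambda .
\]
By the Cauchy--Schwarz inequality, the last integral is at most $\Lambda(T)+H_T(g)\sqrt{\Lambda(T)}$. It follows that
\[
W(g)-\tfrac12H_T^2(g)\le C\Psi+2\xi+\rho N(T)+2(\gamma+\gamma^2)\Lambda(T).
\]
Since $\Psi\le n$, we have $\rho\le C$ and $\gamma+\gamma^2\le C\Psi/n$. To finish, use $N(T)\le2\Lambda(T)+\xi$.
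\end{proof}

\subsection{Proof of Theorem \ref{th:mle} and Corollary \ref{cor:mle}}

For any $g\in\cG$, Lemma \ref{lem:master} and Condition \ref{c3} give
\[
\tfrac12H_T^2(g_T)\le L_T(g_0)-L_T(g)+\Delta_T+C\Psi\{1+\Lambda(T)/n\}+C\xi .
\]
Suppose that $\E D_T(g)<\infty$. Since $|u|\le e^u-u$, we have $\E\int_0^T|g-g_0|\,d\Lambda<\infty$, and so $\E\{L_T(g_0)-L_T(g)\}=\E D_T(g)$. Also $\E\Lambda(T)\le n$, and $\E\xi\le2\le4\Psi$ by (\ref{eq:props}). This proves the first inequality. For the second, (\ref{eq:exp}) with $u=g_0-g$ shows that $L_T(g_0)-L_T(g)\le\chi_T^2(g)+x$ with probability at least $1-e^{-x}$.

For the corollary, take $n=s^2T$ with a large constant $s$. Then $\Lambda(T)\le n$ and $\Psi_0(B\sqrt n)\le sT\delta_T^2\le n$. Choose $g\in\cG$ with $|g-g_0|_\infty\le2\delta_T$, so that $\chi_T^2(g)=O(T\delta_T^2)$. The theorem gives $H_T^2(g_T)=O_p(T\delta_T^2)$. Truncation from below at $-G$, or from above at $G$, does not increase $H_T$. Moreover, $|e^{u/2}-1|\ge|u|/(2+2G)$ for $u\ge-2G$. Hence
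\begin{equation}\label{eq:L2}
T|g-g_0|_{\lambda,T}^2\le4(1+G)^2H_T^2(g)\qquad\text{whenever }g\ge-G.
\end{equation}
This proves the first claim. If $B$ is bounded, enlarge $G$ so that the truncation has no effect.\qed

\subsection{Proof of Theorem \ref{th:adapt} and Proposition \ref{prop:forecast}}

Fix $i\in I$, and write $a=2^i$ and $\eta=\eta_i$. Suppose that $\eta\le1/2$. The reduced dictionary satisfies Condition \ref{c2} with the functions $\nu_k(\max\{\epsilon,2\eta\})$. Let $\Psi_0'$ be the corresponding functional. Direct integration gives
\[
\int_0^b\psi(m,s)\,\frac{ds}s\le2\psi(m,b)+b^2\qquad(m\ge1).
\]
Apply this with $m=\nu_k(2\eta)$ and $b=2a_k\eta$, and then use (\ref{eq:dyadic}). The result is
\[
\Psi_0'(a)\le6\Psi_\eta(a)+4a^2\eta^2\le12R_i .
\]
Take $n=s^2T$ with $s=\max\{12,e^{G/2}\}$. Then $\Psi_0'(sa)\le12sR_i\le n$ and $\Lambda(T)\le n$. Lemma \ref{lem:master} gives
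\begin{equation}\label{eq:sieve}
L_T(g)-L_T(g_0)+\tfrac12H_T^2(g)\le C_GR_i+C\xi_i\qquad(g\in\cG_i),
\end{equation}
with $\Pr(\xi_i>x)\le2e^{-x}$. If $\cG_i=\{0\}$, the same follows directly from (\ref{eq:exp}).

Put $\xi=\max_{i\in I}(\xi_i-i)_+$, so that $\E\xi\le4$. Since $i\le2R_i$ by (\ref{eq:props}), we can choose $A_G$ so that the right side of (\ref{eq:sieve}) is at most $A_GR_i+C\xi$ for all $i\in I$.

Now let $i$ be the smallest integer with $2^i\ge B\sqrt T$. Then $R_i\le4R(B\sqrt T)$. The loss of a clipped estimator never exceeds $4G^2e^G$, so we may assume that $i\in I$. Some $g^*\in\cG_i$ satisfies
\[
|g^*-g_0|_\infty\le2\eta_i2^i/\sqrt T\le\sqrt{8R_i/T}\le3 .
\]
Consequently $D_T(g^*)\le C_GR_i$. By (\ref{eq:sieve}) and the definition of the estimator,
\[
\tfrac12H_T^2(\tilde g_T)\le L_T(g_0)-L_T(g^*)+A_GR_i+C\xi .
\]
Take expectations and use (\ref{eq:L2}). This proves the theorem.

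For the proposition, pool the families of Lemma \ref{lem:code} for all the sets $\cG_i$, adding $i+1$ to the lengths in family $i$. When $\cG_i=\{0\}$, use the zero function alone. Then $\sum_fe^{-\ell(f)}\le1$. Let $\bar f$ be $f$ clipped to $[-G,G]$, and define the Bayes forecast
\[
e^{\hat g(t)}=\frac{\sum_f\exp\{L_{t-}(\bar f)-\ell(f)+\bar f(X(t))\}}{\sum_f\exp\{L_{t-}(\bar f)-\ell(f)\}} .
\]
The processes $L_t(\hat g)$ and $\ln\sum_f\exp\{L_t(\bar f)-\ell(f)\}$ have the same jumps and the same derivative between jumps. The first starts at zero and the second at a nonpositive value. Hence $L_T(\hat g)\ge L_T(\bar f)-\ell(f)$ for every $f$.

Clipping does not increase $D_T$, so $\E D_T(\hat g)\le\E D_T(f)+\ell(f)$. Average this over the random $f$ associated with $g^*$. Since $|g^*(X(t))|\le G+3$, Lemma \ref{lem:code} gives
\[
\mathsf E\{D_T(f)+\ell(f)\}\le D_T(g^*)+C_GR_i\le C_GR_i .
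\]
Finally $|\hat g|\le G$, so $D_T(\hat g)/T$ and $|\hat g-g_0|_{\lambda,T}^2$ are bounded by $C_G$ and agree up to a factor $C_G$.\qed

\subsection{Proof of Theorem \ref{th:lower}}

Put $a=B\sqrt T$ and $S=T/2$, and let $\langle u,v\rangle=S^{-1}\int_0^Suv\,dt$. Lemma \ref{lem:reduce} shows that a dictionary able to carry $M$ digits forces a loss of order $\min\{1,M/T\}$. Lemma \ref{lem:build} constructs such a dictionary with $M$ at least of order $R(a)$.

A \emph{scheme} is a finite list of channels. Channel $c$ has a length $h_c\in\{1,2,4,\dots\}$ and is either \emph{plain} or \emph{nested}. The size of the scheme is $M=\sum_ch_c$. Channel $c$ divides $(0,S]$ into $h_c$ equal slots, and $r_c(t)=\lceil h_ct/S\rceil$ is the slot that contains $t$.

There are left continuous functions $w_c:(0,S]\to\{-1,1\}$ such that the $M$ functions
\[
\varphi_{cr}=\sqrt{h_c}\,w_c1\{r_c=r\}
\]
are orthonormal and are constant on each cell of a partition into at most $2M$ intervals. To see this, order the channels by decreasing length. Let $w_c$ be the Walsh--Paley function on $(0,S]$ with index $p_c=h_1+\dots+h_{c-1}$. Since $h_c$ divides $p_c$, the functions $\varphi_{c1},\dots,\varphi_{ch_c}$ span the same space as the Walsh--Paley functions with indices $p_c,\dots,p_c+h_c-1$. These index sets are disjoint and lie below $M$.

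Each slot carries a digit $\omega_{cr}\in\{-1,0,1\}$. Define
\[
y_c(\omega_c,t)=\begin{cases}w_c(t)\,\omega_{c,r_c(t)},&c\text{ plain},\\ w_c(t)\sum_{s=1}^{h_c}4^{r_c(t)-s}\omega_{cs},&c\text{ nested},\end{cases}
\qquad u_\omega(t)=\sum_c\sqrt{h_c}\,y_c(\omega_c,t).
\]
Call the scheme \emph{feasible} if there are an index $k_*$ and classes $\Theta_k$, $k\ne k_*$, of functions on $(0,S]$ with the following two properties. They satisfy Condition \ref{c2}, and every $u_\omega$ is a linear combination of their elements with absolute coefficient sum at most $16a$. We extend all these functions by the value zero at the origin. Classes that a construction does not use are set to $\{0\}$.

\begin{lemma}\label{lem:reduce}
If there is a feasible scheme of size $M\ge1$, then the conclusion of Theorem \ref{th:lower} holds with $M$ in place of $R(a)$.
\end{lemma}

\begin{proof}
Let $\kappa=10^{-3}$ and $\gamma=\kappa/\sqrt{\max\{T,M\}}$. Then $\gamma u_\omega\in\cL(B/2)$. Put $\tilde\omega_{cr}=\omega_{cr}$ for a plain channel and $\tilde\omega_{cr}=\sum_{s\ge r}4^{r-s}\omega_{cs}$ for a nested one. In both cases $|\tilde\omega_{cr}-\omega_{cr}|\le1/3$. Define
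\[
f_\omega=\gamma\sum_{c,r}\tilde\omega_{cr}\varphi_{cr}.
\]
Write $\omega\sim_t\omega'$ if the two arrays agree on all slots that end strictly before $t$. The difference $\gamma u_\omega(t)-f_\omega(t)$ depends only on the $\sim_t$ class of $\omega$.

\emph{Step 1: a prior on bounded signals.} Let $\mu_0$ be the law of $(\omega'-\omega'')/2$, where $\omega'$ and $\omega''$ are independent and uniform on $\{-1,1\}^M$. Let $\Omega=\{\omega:|f_\omega|_\infty\le1/2\}$. We claim that
\begin{equation}\label{eq:count}
\mu_0(\Omega)\ge e^{-M/16}.
\end{equation}
On each cell, $f_{\omega'}$ is linear in $\omega'$, and its squared coefficients sum to at most $\frac{16}{15}\gamma^2M\le2\kappa^2$. Let $Y$ be its nearest integer. Then $|Y|\le2|f_{\omega'}|$, so $\mathsf E|Y|\le3\kappa$. Comparison with the law on $\mathbb Z$ proportional to $e^{-6|y|}$ bounds the Shannon entropy of $Y$ by $18\kappa+\ln\coth3<1/32$.

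The vector of these integers over all cells therefore has entropy at most $M/16$. By Jensen's inequality, two independent copies of it coincide with probability at least $e^{-M/16}$. When they coincide, $|f_{\omega'}-f_{\omega''}|_\infty\le1$. This proves (\ref{eq:count}). Let $\mu$ be $\mu_0$ conditioned on $\Omega$.

\emph{Step 2: feedback.} For a path $N$ on $(0,S]$ and $\omega\in\Omega$, define jointly
\begin{gather*}
o_\omega(t)=\ln\frac{\sum_{\omega'\sim_t\omega}\mu(\omega')Z_{\omega'}(t-)e^{f_{\omega'}(t)}}{\sum_{\omega'\sim_t\omega}\mu(\omega')Z_{\omega'}(t-)},\qquad\lambda_\omega=e^{f_\omega-o_\omega},\\
Z_\omega(t)=\exp\Big\{\int_0^t\ln\lambda_\omega\,dN-\int_0^t(\lambda_\omega-1)\,ds\Big\},
\end{gather*}
where the sums run over $\Omega$. Within a cell and between jumps, this is a smooth system of differential equations for $(\ln Z_\omega)$ with bounded right side. It therefore has a unique solution, and $\lambda_\omega$ is predictable. We have $|o_\omega|\le1/2$ and $|\ln\lambda_\omega|\le1$. For $\omega\notin\Omega$, define $o_\omega(t)$ by the same formula if the sums are nonempty, and by zero otherwise.

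Let $\Theta_{k_*}$ consist of the coordinate function on $[-1,1]$. For $t\in(0,S]$, set
\[
X_k(t)=t\quad(k\ne k_*),\qquad X_{k_*}(t)=-\frac2B\{\gamma u_\omega(t)-f_\omega(t)+o_\omega(t)\}.
\]
The term in braces is the logarithm of an average of values $e^{\gamma u_{\omega'}(t)}$. Hence $|X_{k_*}|\le1$. Regard $\gamma u_\omega$ as an additive function of the coordinates other than $k_*$. Then $g_\omega=\gamma u_\omega+Bx_{k_*}/2$ lies in $\cL(B)$, and $g_\omega(X(t))=\ln\lambda_\omega(t)$.

Let $P_0$ be the law of a unit rate Poisson process on $(0,S]$. Under $dP_\omega=Z_\omega(S)\,dP_0$, the process $N$ has intensity $\lambda_\omega$. Thus $(N,X)$ satisfies (\ref{eq:model}) with $g_0=g_\omega$.

Let $P(\omega,dN)=\mu(\omega)P_\omega(dN)$ be the mixture. Let $\mathcal H_t$ be generated by $N$ up to $t$ and the digits whose slots have ended by $t$. Then $X$ is $\mathcal H$-predictable. Any bounded $\mathcal H$-predictable process $v$ is, at time $t$, constant on the $\sim_t$ classes. On each class, $\sum\mu(\omega)Z_\omega(t-)\lambda_\omega(t)=\sum\mu(\omega)Z_\omega(t-)$ by the definition of $o_\omega$. Therefore
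\[
\E_P\int_0^Sv\,dN=\E_{P_0}\int_0^S\sum_\omega\mu(\omega)Z_\omega(t-)\lambda_\omega(t)v_\omega(t)\,dt=\E_P\int_0^Sv\,dt .
\]
So, under the mixture, $(N,X)$ satisfies (\ref{eq:model}) with $g_0=0$.

\emph{Step 3: separation.} Let $V=\int_0^S(\ln\lambda_\omega)^2dt$. Since $e^{o_\omega(t)}=\E_P(e^{f_\omega(t)}\mid\mathcal H_{t-})$ and $|f_\omega|\le1/2$, we have $|o_\omega(t)|\le2\E_P(|f_\omega(t)|\mid\mathcal H_{t-})$. Hence
\[
\E_PV\le9\,\E_P\int_0^Sf_\omega^2\,dt\le16S\gamma^2M\le M/16 .
\]
Put $Q=\mu_0\otimes P_0$. We have $\lambda\ln\lambda-\lambda+1\le(\ln\lambda)^2$ when $|\ln\lambda|\le1$. Together with (\ref{eq:count}), this gives
\[
\mathrm{KL}(P,Q)=-\ln\mu_0(\Omega)+\E_P\ln Z_\omega(S)\le M/16+\E_PV\le M/8 .
\]

Guess $\omega_{cr}$ by the integer nearest to $\gamma^{-1}\langle o_\omega,\varphi_{cr}\rangle$, and let $A$ be the number of correct guesses. Each guess depends only on $N$ and on digits whose slots end strictly before slot $(c,r)$ ends. Under $Q$ the digits are independent of each other and of $N$, and no value has probability above $1/2$. Revealing them in the order in which their slots end gives
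\[
\E_Qe^A\le\{(1+e)/2\}^M\le e^{5M/8}.
\]
By the variational formula for relative entropy, $\E_PA\le\mathrm{KL}(P,Q)+\ln\E_Qe^A\le3M/4$. Thus, with $P$-probability at least $1/7$, at least $M/8$ guesses are wrong. A wrong guess implies $|\langle f_\omega-o_\omega,\varphi_{cr}\rangle|\ge\gamma(1/2-1/3)$. Bessel's inequality now yields
\begin{equation}\label{eq:sep}
P(V\ge v_0)\ge\frac17,\qquad v_0=\frac{S\gamma^2M}{288}=\frac{\kappa^2\min\{T,M\}}{576}.
\end{equation}

\emph{Step 4: stationarity.} Follow the active period $(0,S]$ by an idle period $(S,T]$, in which $X=0$ and $N$ is an independent unit rate Poisson process. This agrees with (\ref{eq:model}), since all dictionary functions vanish at zero. Concatenate independent copies of this cycle over the real line, and shift time so that a cycle starts at an independent uniform point $U\in[0,T)$. A uniformly shifted sequence of i.i.d.\ cycles is stationary and ergodic.

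Doing this with $P_\omega$ in every cycle gives a law $P_\omega^*$ with $g_0=g_\omega$. Doing it with $P$, so that $\omega$ is drawn afresh in each cycle, gives a law $P^*$ with $g_0=0$. These laws form $\mathcal P_0$.

On the event $U<S$, which has probability $1/2$, the window $[0,T]$ contains one complete active period and meets no other. On this event the data have the same law under $P^*$ as under $\sum_\omega\mu(\omega)P_\omega^*$. For any estimator, the integrals over that active period satisfy
\[
\max\Big\{\int\hat g^2dt,\ \int(\hat g-\ln\lambda_\omega)^2dt\Big\}\ge V/4 .
\]
All intensities are at least $e^{-1}$. Hence (\ref{eq:sep}) implies
\[
P^*\Big(|\hat g|_{\lambda,T}^2\ge\frac{v_0}{4eT}\Big)+\sum_\omega\mu(\omega)P_\omega^*\Big(|\hat g-g_\omega|_{\lambda,T}^2\ge\frac{v_0}{4eT}\Big)\ge\frac1{14}.
\]
One of these probabilities is at least $1/28$.

If all $\nu_k$ equal one, each $\Theta_k$ is a singleton $\{\theta_k\}$. Replacing $X_k$ by $\theta_k(X_k)$ gives the linear model, and the new data are a function of the old.
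\end{proof}

\begin{lemma}\label{lem:build}
There is a feasible scheme of size at least $\delta R(a)$, where $\delta>0$ is an absolute constant.
\end{lemma}

\begin{proof}
Write $R=R(a)$, and let $M^*$ be the supremum of the feasible sizes. Suppose that $M^*\le\delta R$. We derive a contradiction for small $\delta$. One plain channel of length one is feasible, with $\Theta_1=\{w_1\}$. Hence $M^*\ge1$ and $R\ge1/\delta$.

\emph{Step 1: selection of covariates.} Take $m$ plain channels of length $h$, and give each of the $m3^h$ possible signals $y_c$ its own covariate. This is feasible if $m3^h\le K-1$ and $m\sqrt h\le a$.

If $3\le K-1<3a$, take $h=1$ and $m=\lfloor(K-1)/3\rfloor\ge K/6$. If $K-1\ge3a$, let $h$ be the largest power of two not exceeding $\min\{a^2,\log_3((K-1)/a)\}$, and take $m=\lfloor a/\sqrt h\rfloor$. Then $mh\ge a\sqrt h/2$. If $K\le3$, use $M^*\ge1$. In every case $\min\{a^2,\psi(K,a)\}\le CM^*$. Since $M^*\le\delta a^2$, for small $\delta$ we obtain
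\begin{equation}\label{eq:select}
\sum_k\psi(1,a_k)\le\psi(K,a)\le CM^*
\end{equation}
for every allocation with $\sum_ka_k=a$.

\emph{Step 2: the finest resolution.} Let $J$ be the smallest integer with $a^24^{-J}\le R/2$. Then $J\ge1$ and $a^24^{-J}>R/8$. We claim that, for every $k$ and every power of two $p$,
\begin{equation}\label{eq:cap}
3^p\le\nu_k(2^{-J})\quad\text{implies}\quad p\le2M^*.
\end{equation}
Let $h$ be the largest power of two not exceeding $\min\{p,R\}$. Take one plain channel of length $h$, and let $\Theta_k$ consist of its $3^h$ signals multiplied by $2^{-J-1}$. One bracket suffices for $\epsilon\ge2^{-J}$, and $3^h$ suffice otherwise. The coefficient needed is $2^{J+1}\sqrt h<6a$. Thus $\min\{p,R\}\le2h\le2M^*$. Since $R>2M^*$, the claim follows.

By (\ref{eq:R}), $\Psi_{2^{-J}}(a)\ge R/2$. Put $\psi_{kj}=\psi(\nu_k(2^{-j}),2^{-j}a_k)$. The integral for covariate $k$ over $[2^{-j},2^{1-j}]$ is at most $(2\ln2)\psi_{kj}$. Hence some allocation has $\sum_k\sum_{j=1}^J\psi_{kj}\ge R/4$. Let $k_*$ be the covariate with the smallest contribution. Then
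\begin{equation}\label{eq:alloc}
\sum_{k\ne k_*}\sum_{j=1}^J\psi_{kj}\ge R/8 .
\end{equation}
From now on $k\ne k_*$ and $a_k>0$. When $k$ is fixed, write $\nu_j=\nu_k(2^{-j})$ and $b_j=2^{-j}a_k$. Let $j_0$ be the number of $j\in\{1,\dots,J\}$ with $\nu_j\le b_j$.

\emph{Step 3: the levels $j\le j_0$.} Fix $k$ with $j_0\ge1$. For $1\le i\le\nu_{j_0}$, let $j(i)$ be the first $j\ge1$ with $\nu_j\ge i$. Introduce a nested channel whose length $h_i$ is the largest power of two not exceeding $1+(j_0-j(i))/3$. The scheme consists of these channels for all $k$. Put
\[
v_i(t)=2^{-j(i)-1}4^{r_i(t)-h_i}w_i(t),\qquad\Theta_k=\{v_1\}\cup\{v_1+v_i:i\ge2\}.
\]
The bracket $[v_1-\epsilon/2,v_1+\epsilon/2]$ contains $v_1$ and every $v_1+v_i$ with $2^{-j(i)}\le\epsilon$. Each remaining index satisfies $2\le i\le\nu_{j(i)}\le\nu_k(\epsilon)$. Hence Condition \ref{c2} holds.

The function $\sqrt{h_i}\,y_i$ is a multiple of $v_i$, with a coefficient of absolute value at most
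\[
\tfrac23\sqrt{h_i}\,4^{h_i}2^{j(i)}\le8^{h_i}2^{j(i)}\le2^{j_0+3}.
\]
Each $v_i$ is an element of $\Theta_k$ or a difference of two elements. So covariate $k$ uses a coefficient sum of at most $16\nu_{j_0}2^{j_0}\le16a_k$, and the scheme is feasible. Furthermore,
\[
\sum_ih_i\ge\frac16\sum_i(j_0-j(i)+1)=\frac16\sum_{j\le j_0}\lfloor\nu_j\rfloor\ge\frac1{12}\sum_{j\le j_0}\psi_{kj}.
\]
Therefore
\begin{equation}\label{eq:low}
\sum_k\sum_{j\le j_0}\psi_{kj}\le12M^*.
\end{equation}

\emph{Step 4: the levels $j>j_0$.} Fix $k$ with $j_0<J$. Put $b=b_{j_0+1}$ and $m_k=\max\{1,\lfloor b/9\rfloor\}$. For $j_0<j\le J$, let $p_j$ be the largest power of two with $m_k9^{p_j}\le\nu_j$, or zero if there is none. Set $p_{j_0}=0$, and call $j$ \emph{new} if $p_j>p_{j-1}$. Let $\Sigma_k=\sum_{j\text{ new}}b_j\sqrt{p_j}$. Geometric summation gives
\[
\sum_{j'\le j,\ j'\text{ new}}p_{j'}\le2p_j,\qquad\sum_{j_0<j\le J}b_j\sqrt{p_j}\le2\Sigma_k .
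\]
Since $\ln(\nu_j/m_k)\le5p_j+3$, we have $\psi_{kj}\le b_j\sqrt{5p_j}+b_j\sqrt{4+\ln_+(m_k/b_j)}$. The last terms sum to at most $Cb\sqrt{1+\ln_+(m_k/b)}$. If $b\ge9$, then $\nu_{j_0+1}>b\ge9m_k$, so level $j_0+1$ is new and this quantity is at most $C\Sigma_k$. If $b<9$, then $m_k=1$ and it is at most $C\psi(1,a_k)$. Thus
\begin{equation}\label{eq:high}
\sum_{j_0<j\le J}\psi_{kj}\le C\Sigma_k+C\psi(1,a_k).
\end{equation}

It remains to bound $\sum_k\Sigma_k$. A single covariate may have too small a budget to support a channel, so channels are shared. Consider all triples $(k,i,j)$ with $1\le i\le m_k$ and $j$ new for $k$. Give such a triple the capacity $p_j$ and the weight $b_j/m_k$. The weight is at most $18$.

For each power of two $h$, collect the triples of capacity $h$ greedily into groups with total weight between $\sqrt h$ and $19\sqrt h$, leaving unused a weight below $\sqrt h$. To each group assign a plain channel $c$ of length $h$. Let $\rho_c\le1$ be $\sqrt h$ divided by the weight of the group. Let $\Theta_k$ consist of all functions
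\[
\sum_j2^{-j-2}\rho_{c(k,i,j)}\,y_{c(k,i,j)}(s_j,\cdot),\qquad1\le i\le m_k,\quad s_j\in\{-1,0,1\}^{p_j}.
\]
Here the sum runs over those $j$ for which $(k,i,j)$ belongs to a group, and $c(k,i,j)$ is the channel of that group.

To check Condition \ref{c2}, let $2^{-j-1}<\epsilon\le2^{-j}$. Functions with the same $i$ and the same strings at levels up to $j$ lie in one bracket of width $2^{-j-1}$. If no level up to $j$ is new, one such bracket covers all of $\Theta_k$. Otherwise, let $j'$ be the last new level up to $j$. The number of brackets is at most $m_k3^{2p_{j'}}\le\nu_{j'}\le\nu_k(\epsilon)$.

Given $\omega$, choose for each $(k,i)$ the function with $s_j=\omega_{c(k,i,j)}$, and give it the coefficient $4a_k/m_k$. Each triple then contributes its weight times $\rho_cy_c$. The resulting combination is $u_\omega$, and its coefficient sum is at most $4a$. So the scheme is feasible.

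The sum of weight times the square root of capacity, over all triples, equals $\sum_k\Sigma_k$. A group of capacity $h$ contributes at most $19h$, and the unused triples of capacity $h$ contribute less than $h$. By (\ref{eq:cap}), every capacity is a power of two not exceeding $2M^*$. Hence
\[
\sum_k\Sigma_k\le19M^*+4M^*.
\]
Combining this with (\ref{eq:select}), (\ref{eq:alloc}), (\ref{eq:low}) and (\ref{eq:high}) gives $R\le CM^*\le C\delta R$. This is impossible for small $\delta$.
\end{proof}

Theorem \ref{th:lower} follows from Lemmas \ref{lem:reduce} and \ref{lem:build}.

\section{Details Regarding Section \ref{sec:examples}}

If $K>a$ and the entropy integral is finite, the upper bound is (\ref{eq:compare}). For the lower bound, restrict (\ref{eq:common}) to $[1/2,1]$ and use $\ln K\le a^2$.

Let $K\le a$ and $l=\ln(ea/K)$. In the first two rows of the table put $\delta=(K/a)^{1/(d+1)}$, with $d=0$ in the first. In the third put $\delta=\min\{1,(l/2)^{-1/p}\}$. The upper bounds follow from
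\[
\Psi_0(a)\le\int_\delta^1K\nu(\epsilon)\,\frac{d\epsilon}\epsilon+a\int_0^\delta\sqrt{1+\ln_+\frac{K\nu(\epsilon)}{a\epsilon}}\,d\epsilon .
\]
For the lower bounds in the first two rows, restrict (\ref{eq:common}) to $[\delta/2,1]$, where the minimum is at least a constant multiple of $K\nu(\epsilon)$. In the third, restrict it to $[\delta'/2,\delta']$ with $\delta'=(2l)^{-1/p}$. There the minimum is at least a constant multiple of $a\delta'\sqrt l$. For $p\ge2$, take $\eta=a^{-2/(p+2)}$ in (\ref{eq:R}) for the upper bound, and restrict (\ref{eq:common}) to $[\eta/2,1]$ for the lower bound.

Finally, consider a function in the unit H\"older ball of order $\alpha\in(1/2,1]$. Apply the dyadic estimate in Bernstein's theorem (Katznelson, 2004, Ch.\ I.6) to its even periodic extension. It shows that the cosine coefficients satisfy
\[
\sum_{v\ge V}|\beta_v|\le C_\alpha(1+V)^{1/2-\alpha}\qquad(V\ge0).
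\]
With $d=2/(2\alpha-1)$, let $\mathcal V_{kj}$ contain the cosines of frequency below $2^{jd}$ that do not belong to an earlier level. After division of the dictionary by $C_\alpha$, the conclusion of Lemma \ref{lem:chain} holds with $\nu_k(\epsilon)=2\epsilon^{-d}$. The proofs of Theorem \ref{th:mle} and Corollary \ref{cor:mle} then apply unchanged and give (\ref{eq:holder}).

\end{document}
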